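\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{definition}
\newtheorem*{theorem*}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{Z}_{\geq0}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\GQ}{G\hspace{-0.25mm}Q}
\newcommand{\GP}{G\hspace{-0.25mm}P}
\newcommand{\GC}{G^{\mathsf{C}}}
\newcommand{\bfz}{\mathbf{z}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\GL}{\mathsf{GL}}
\newcommand{\Sp}{\mathsf{Sp}}
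\newcommand{\ev}{{\circ}}
\newcommand{\od}{{\bullet}}

\begin{document}
\title{Type C $K$-Stanley coefficients and a Lagrangian Littlewood--Richardson rule}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Marberg has shown that each $K$-Stanley symmetric function of type $\mathsf C$ is a finite, positive linear combination of $K$-theoretic Schur $Q$-functions. We prove that the coefficients count strict decomposition tableaux, as conjectured by Arroyo, Hamaker, Hawkes, and Pan. As an application, we obtain a positive combinatorial rule for multiplying any two $K$-theoretic Schur $Q$-functions. This is a Littlewood--Richardson rule for the $K$-theory of the Lagrangian Grassmannian. We also give tableau formulas for the skew expansions and coproducts of these functions.
\end{abstract}

\section{Introduction}

This article concerns two families of symmetric functions attached to the symplectic group: the \emph{$K$-Stanley symmetric functions} $\GC_w$ of Kirillov and Naruse \cite{KN}, and the \emph{$K$-theoretic Schur $Q$-functions} $\GQ_\lambda$ of Ikeda and Naruse \cite{IN}. We give positive combinatorial formulas for the $\GQ$-expansions of all functions $\GC_w$ and of all products $\GQ_\lambda\GQ_\mu$. We begin with the corresponding results in type $\mathsf A$, which indicate what one should hope for.

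\subsection{Coefficients in type A}

Each permutation $w$ has a symmetric Grothendieck function $G_w$. Lascoux \cite{Lascoux} used transition equations to show that $G_w$ expands positively into the functions $G_\lambda$ indexed by partitions. Two refinements of this theorem are known.
\begin{itemize}
\item The coefficient of $G_\lambda$ in $G_w$ counts increasing tableaux of shape $\lambda$ with a prescribed Demazure product \cite{BKSTY}.
\item Every product $G_\lambda G_\mu$ is equal to some $G_w$. The tableau formula therefore computes the structure constants for the $K$-theory of Grassmannians, which were first determined by Buch \cite{Buch}.
\end{itemize}
We prove analogues of both formulas in type $\mathsf C$. Here the second does not follow formally from the first, since the construction that realizes a product as a single $K$-Stanley function applies only to special shapes \cite[\S3.1]{AHHP}.

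\subsection{K-Stanley coefficients}

Let $w$ be a signed permutation. By extending the transition equations to all classical types, Marberg \cite{Marberg} proved that $\GC_w$ is a finite $\NN[\beta]$-linear combination of $\GQ$-functions. He left open the problem of finding a tableau formula for the coefficients.

Arroyo, Hamaker, Hawkes, and Pan \cite[Conj.~1.3]{AHHP} had proposed such a formula in terms of their \emph{strict decomposition tableaux} (Definition~\ref{sdt-def}). Arroyo \cite{Arroyo} verified it for the signed permutations that encode the Pieri rule. Our first result proves the conjecture in general.

\begin{theorem*}[See Theorem~\ref{main1}]
For every signed permutation $w$ one has
\[\textstyle \GC_w=\sum_\lambda a_w(\lambda)\,\beta^{|\lambda|-\ell(w)}\,\GQ_\lambda,\]
where $a_w(\lambda)$ is the number of strict decomposition tableaux of shape $\lambda$ whose reading word has Demazure product $w$.
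\end{theorem*}

The insertion algorithm of \cite{AHHP} does not give a weight-preserving bijection between the two sides. It does imply that they satisfy the same first-order recurrence. We show that this recurrence, together with Marberg's theorem and a degree computation, forces equality.

\subsection{A Littlewood--Richardson rule}

Define integers $B^\nu_{\lambda\mu}$, indexed by strict partitions, by
\[\textstyle \GQ_\lambda\GQ_\mu=\sum_\nu B^\nu_{\lambda\mu}\,\beta^{|\nu|-|\lambda|-|\mu|}\,\GQ_\nu.\]
At $\beta=-1$ this identity describes the multiplication of Schubert classes in the $K$-theory of the Lagrangian Grassmannian \cite{IN}. The numbers $B^\nu_{\lambda\mu}$ are nonnegative \cite{Brion02} and the sum is finite \cite{LM}.

A rule for the orthogonal Grassmannian appears in \cite{CTY}. To our knowledge, no general positive rule was available in the Lagrangian case. Buch and Ravikumar \cite{BR} treat the case when $\mu$ has one row, Pechenik and Yong \cite{PY} conjecture upper and lower bounds, and \cite{AHHP} conjectures a rule for trapezoidal $\mu$. The last conjecture follows from our first theorem. Our second theorem covers all shapes. It uses an explicit edge-labeled graph on \emph{marked clans}, defined in Section~\ref{clan-sect}.

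\begin{theorem*}[See Theorem~\ref{main2}]
The coefficient $B^\nu_{\lambda\mu}$ is the number of walks from the marked clan $\gamma(\lambda,\mu)$ to a terminal marked clan whose labels form the reading word of a strict decomposition tableau of shape $\nu$.
\end{theorem*}

The proof builds on Wyser's observation \cite{Wyser12,Wyser13} that a product of two Schubert classes with inverse Grassmannian indices is the class of a $\GL_n$-orbit closure. In cohomology, such classes are computed by a theorem of Brion \cite{Brion01}, in which certain double covers contribute powers of two. In $K$-theory we must keep track of the covers themselves. We do this by adding local systems to the orbits, following Lusztig and Vogan \cite{LV}; our graph is modeled on the leading terms of their Hecke algebra action.

Our results are confined to type $\mathsf C$. Marberg's positivity theorem also holds in types $\mathsf B$ and $\mathsf D$, with $\GP$-functions in place of $\GQ$-functions, and we do not obtain tableau formulas in those types.

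Section~\ref{prelim-sect} collects definitions and the results that we quote. Section~\ref{exp-sect} proves the first theorem and Section~\ref{lr-sect} proves the second.

\section{Preliminaries}\label{prelim-sect}

This section fixes our notation, which mostly follows \cite{AHHP,Marberg}. We write $[n]=\{1,\dots,n\}$ and $\overline a=-a$.

\subsection{Signed permutations}

Let $W_n=\langle t_0,\dots,t_{n-1}\rangle$ be the group of signed permutations of $[n]$, where $t_0=(\overline1,1)$ and $t_i=(i,i+1)(\overline{i},\overline{i+1})$ for $i>0$. Set $W_0=\{1\}$ and $W_\infty=\bigcup_n W_n$. Write $\ell$ for the length function and
\[\Des(w)=\{i\geq 0:\ell(wt_i)<\ell(w)\}.\]
If $t_i$ exchanges two consecutive nonzero integers $j<j'$, then $i\in\Des(w)$ if and only if $w(j)>w(j')$.

The \emph{Demazure product} is the associative operation with $w\circ t_i=w$ for $i\in\Des(w)$ and $w\circ t_i=wt_i$ otherwise. A word $\bfa=a_1\cdots a_k$ is a \emph{Hecke word} for $w$ if $w=t_{a_1}\circ\cdots\circ t_{a_k}$.

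We often identify a strict partition $\lambda$ with its set of positive parts. Let $w_\lambda\in W_\infty$ be the element for which $w_\lambda(1)<w_\lambda(2)<\cdots$ and the negative terms of this sequence are $-\lambda_1,-\lambda_2,\dots$. These \emph{Grassmannian} elements are exactly those with $\Des(w)\subseteq\{0\}$. Put $v_\lambda=w_\lambda^{-1}$, so that $\ell(v_\lambda)=|\lambda|$. Then
\begin{equation}\label{des-eq}
\Des(v_\lambda)=\{i\geq0: i+1\in\lambda\text{ and }i\notin\lambda\}.
\end{equation}
For $i$ in this set we have $v_\lambda t_i=v_\mu$, where $\mu$ is formed by decreasing the part $i+1$ by one. We write $\mu\lessdot\lambda$ in this situation.

\subsection{Symmetric functions}

Consider the $\ZZ[\beta]$-algebra with basis $\{u_w:w\in W_\infty\}$ and product $u_vu_w=\beta^{\ell(v)+\ell(w)-\ell(v\circ w)}u_{v\circ w}$. Write $u_i=u_{t_i}$, and define
\[C_{-1}(z)=1\quad\text{and}\quad C_n(z)=(1+zu_n)\,C_{n-1}(z)\,(1+zu_n).\]
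The power series $\GC_w$ in the variables $\bfz=(z_1,z_2,\dots)$ are given by
\begin{equation}\label{G-def}
\textstyle C_n(z_1)C_n(z_2)\cdots=\sum_{w\in W_{n+1}}\GC_w\,u_w,
\end{equation}
and do not depend on $n$.

A \emph{set-valued shifted tableau} $S$ of shape $\lambda$ fills the shifted diagram of $\lambda$ with finite nonempty subsets of $\{1'<1<2'<2<\cdots\}$. The entries must weakly increase from box to box along rows and down columns, with no primed letter repeated in a row and no unprimed letter repeated in a column. One defines $\GQ_\lambda=\sum_S\beta^{|S|-|\lambda|}\bfz^S$, where $|S|$ is the number of entries and each entry $j'$ or $j$ contributes a factor $z_j$ to $\bfz^S$ \cite[\S9]{IN}. The part of lowest degree in $\bfz$ is the Schur $Q$-function $Q_\lambda$.

By \cite[\S4]{KN}, each $\GC_w$ is symmetric, and
\begin{equation}\label{gr-eq}
\GC_w=\GC_{w^{-1}}\quad\text{and}\quad \GC_{w_\lambda}=\GC_{v_\lambda}=\GQ_\lambda.
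\end{equation}

\begin{theorem}[{Marberg \cite[\S4.6]{Marberg}}]\label{pos-thm}
Each $\GC_w$ is a finite $\NN[\beta]$-linear combination of $\GQ$-functions.
\end{theorem}

\subsection{Strict decomposition tableaux}

A word $R=r_1\cdots r_m$ in the alphabet $\NN$ is \emph{unimodal} if $r_1>\dots>r_q<\dots<r_m$ for some $q\in[m]$. In this case we form two strictly increasing sequences
\[R^{\mathrm{top}}=(-r_1,\dots,-r_{q-1},r_q,\dots,r_m)\quad\text{and}\quad R^{\mathrm{bot}}=(-r_1,\dots,-r_q,r_{q+1},\dots,r_m).\]

\begin{definition}[\cite{AHHP,Arroyo}]\label{sdt-def}
A \emph{strict decomposition tableau} of strict shape $\lambda=(\lambda_1,\dots,\lambda_l)$ is a sequence $T=(R_1,\dots,R_l)$ of unimodal rows of lengths $\lambda_1,\dots,\lambda_l$ with the following properties for each $i<l$.
\begin{enumerate}
\item[(a)] The first and last entries of $R_{i+1}$, and hence all its entries, are less than the first entry of $R_i$.
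\item[(b)] If $R_i^{\mathrm{top}}=(x_1,x_2,\dots)$ and $R_{i+1}^{\mathrm{bot}}=(y_1,\dots,y_m)$, then for each $j\in[m]$ the interval $(y_j,x_{j+1}]$ contains none of $\pm x_1,\dots,\pm x_j,\pm y_{j+1},\dots,\pm y_m$.
\end{enumerate}
The \emph{reading word} of $T$ is $R_l\cdots R_2R_1$, and $w(T)$ denotes its Demazure product. Let $a_w(\lambda)$ be the number of strict decomposition tableaux $T$ of shape $\lambda$ with $w(T)=w$.
\end{definition}

If $w(T)\in W_n$ then all entries of $T$ are less than $n$, so every row has length at most $2n-1$. In particular, each $w$ arises from only finitely many tableaux.

A set-valued shifted tableau is \emph{standard of size $k$} if its entries are $1,\dots,k$, each used once. We need the following properties of \emph{Kra\'skiewicz--Hecke insertion}.

\begin{theorem}[{Arroyo--Hamaker--Hawkes--Pan \cite[Thm.~1.1 and \S5]{AHHP}}]\label{ins-thm}
For each $k$ there is a bijection $\bfa\mapsto(\mathsf P(\bfa),\mathsf Q(\bfa))$ from words of length $k$ in $\NN$ to pairs consisting of a strict decomposition tableau and a standard set-valued shifted tableau of size $k$ with the same shape. It has these properties:
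\begin{enumerate}
\item[(a)] $\bfa$ is a Hecke word for $w(\mathsf P(\bfa))$;
\item[(b)] deleting the entry $k$ from $\mathsf Q(a_1\cdots a_k)$ gives $\mathsf Q(a_1\cdots a_{k-1})$.
\end{enumerate}
\end{theorem}

Property (b) holds because letters are inserted one at a time and $\mathsf Q$ is the recording tableau.

\section{Tableau expansions}\label{exp-sect}

Throughout this section we write
\[\textstyle F_w=\sum_\lambda a_w(\lambda)\,\beta^{|\lambda|-\ell(w)}\,\GQ_\lambda\quad\text{and}\quad \cE_w=\GC_w-F_w.\]
Our goal is Theorem~\ref{main1}, which asserts that $\cE_w=0$.

\subsection{A first-order recurrence}

Let $z_0$ be a new variable. For a symmetric power series $f$, define $Df$ to be one half of the coefficient of $z_0^1$ in $f(z_0,z_1,z_2,\dots)$.

\begin{lemma}\label{rec-lem}
For all strict partitions $\lambda$ and all $w\in W_\infty$, we have
\begin{align}
D\,\GQ_\lambda&=\textstyle\sum_{\mu\lessdot\lambda}(\GQ_\mu+\beta\,\GQ_\lambda),\label{DGQ-eq}\\
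D\,\cE_w&=\textstyle\sum_{i\in\Des(w)}(\cE_{wt_i}+\beta\,\cE_w).\label{DE-eq}
\end{align}
\end{lemma}

\begin{proof}
By symmetry, adjoining the variable $z_0$ multiplies \eqref{G-def} on the right by $C_n(z_0)$, whose linear coefficient is $2(u_0+\dots+u_n)$. We have $v\circ t_i=w$ exactly when $i\in\Des(w)$ and $v\in\{w,wt_i\}$. Hence
\[\textstyle D\,\GC_w=\sum_{i\in\Des(w)}(\GC_{wt_i}+\beta\,\GC_w).\]
Taking $w=v_\lambda$ gives \eqref{DGQ-eq}.

It remains to prove the same recurrence for $F_w$. Let $r(\mu)$ be the number of $\kappa\lessdot\mu$. After applying \eqref{DGQ-eq} and comparing coefficients of $\GQ_\mu$, we are reduced to the identity
\begin{equation}\label{count-eq}
\textstyle\sum_{\lambda\gtrdot\mu}a_w(\lambda)+r(\mu)\,a_w(\mu)=\sum_{i\in\Des(w)}\bigl(a_{wt_i}(\mu)+a_w(\mu)\bigr).
\end{equation}
By Theorem~\ref{ins-thm}, the number of Hecke words for $v$ with a given recording tableau of shape $\lambda$ is $a_v(\lambda)$. Fix a standard tableau $S$ of shape $\mu$ and size $k-1$, and count the Hecke words $a_1\cdots a_k$ for $w$ with $\mathsf Q(a_1\cdots a_{k-1})=S$. Sorting these words by their last letter gives the right side of \eqref{count-eq}. Sorting them by their recording tableau gives the left side, because the entry $k$ either occupies a new box or is added to one of the $r(\mu)$ corners of $S$.
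\end{proof}

\begin{lemma}\label{zero-lem}
If $\cE_w$ is a finite $\NN[\beta]$-linear combination of $\GQ$-functions, then $\cE_w=0$.
\end{lemma}

\begin{proof}
The constant terms of $\GC_v$ and $F_v$ are both $1$ if $v=1$ and both $0$ otherwise. Thus every $\cE_v$ has constant term zero, and by \eqref{DE-eq} so does $D^k\cE_w$ for every $k$. On the other hand, \eqref{DGQ-eq} shows that the constant term of $D^k\GQ_\lambda$ lies in $\NN[\beta]$ and is nonzero when $k=|\lambda|$. No $\GQ_\lambda$ can therefore occur in $\cE_w$.
\end{proof}

\subsection{Adding a longest row}

Fix $n\geq0$ and let $c=t_n\cdots t_1t_0t_1\cdots t_n\in W_{n+1}$. This element changes the sign of $n+1$, and the displayed expression is its only reduced word. If $v\in W_n$ then $vc=cv$ and $\ell(vc)=\ell(v)+2n+1$.

\begin{lemma}\label{row-lem}
If $v\in W_n$ then $F_{vc}=\sum_\mu a_v(\mu)\,\beta^{|\mu|-\ell(v)}\,\GQ_{(2n+1,\mu_1,\mu_2,\dots)}$.
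\end{lemma}

\begin{proof}
Let $R=n\cdots101\cdots n$. We claim that adding $R$ as a new first row is a bijection from the strict decomposition tableaux with product $v$ to those with product $vc$.

Suppose $w(T)=v$. All entries of $T$ are less than $n$, so Definition~\ref{sdt-def}(a) holds for the new pair of rows. In part (b) we have $x_{j+1}=j-n$, while $y_j\geq y_1+j-1\geq j-n$, so all the intervals are empty. We thus obtain a strict decomposition tableau with product $v\circ c=vc$.

Conversely, suppose $w(T')=vc$. Since $c\leq vc$ in Bruhat order, the reading word of $T'$ contains $R$ as a subword. By Definition~\ref{sdt-def}(a), the letter $n$ occurs only in the first row, so this subword lies in the first row. As that row is unimodal with entries at most $n$, it equals $R$. The remaining rows form a tableau $T$ with $w(T)\in W_n$ and $w(T)c=vc$.
\end{proof}

Set $\Pi=\prod_{j\geq1}(1+\beta z_j)^2$.

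\begin{lemma}\label{deg-lem}
Let $v\in W_n$. Let $\lambda$ be a nonempty strict partition and put $\mu=(\lambda_2,\lambda_3,\dots)$.
\begin{enumerate}
\item[(a)] $\GC_{vc}(z_0,\bfz)$ has degree $2n+2$ in $z_0$, with leading coefficient $\beta\,\Pi\,\GC_v$.
\item[(b)] $\GQ_\lambda(z_0,\bfz)$ has degree $\lambda_1+1$ in $z_0$, and its leading coefficient is $\beta Q_\mu$ plus terms of higher degree in $\bfz$.
\item[(c)] If $\mu$ is empty or $\mu_1\leq\lambda_1-2$, then the leading coefficient in (b) is $\beta\,\Pi\,\GQ_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
The leading term of $C_n(z_0)$ is $\beta u_cz_0^{2n+2}$. The element $u_c$ commutes with $u_0,\dots,u_{n-1}$ and satisfies $u_cu_n=\beta u_c$, so
\[u_c\,C_n(z)=(1+\beta z)^2\,C_{n-1}(z)\,u_c.\]
Part (a) follows on multiplying \eqref{G-def} on the left by $C_n(z_0)$.

For the other parts, let $z_0$ record the smallest letters $1'$ and $1$. These can occur only in the first row of a set-valued shifted tableau, and $1'$ can occur only in its first box. Hence they occur at most $\lambda_1+1$ times. When equality holds, every box of the first row contains $1$, so only the last box of that row can contain larger letters. The tableaux with the fewest entries have no such letters and have singletons in all lower rows, which gives (b). In the situation of (c), no box lies below the last box of the first row. Its larger letters can then be chosen freely and contribute the factor $\Pi$.
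\end{proof}

\begin{proposition}\label{top-prop}
If $v\in W_n$ and $\cE_v=0$, then $\cE_{vc}=0$.
\end{proposition}

\begin{proof}
Each nonempty $\mu$ with $a_v(\mu)\neq0$ has $\mu_1\leq2n-1$. Lemmas~\ref{row-lem} and \ref{deg-lem} therefore show that $\cE_{vc}(z_0,\bfz)$ has degree at most $2n+2$ in $z_0$, and that the coefficient of $z_0^{2n+2}$ is $\beta\,\Pi\,\cE_v=0$.

By Theorem~\ref{pos-thm}, $\cE_{vc}$ is a finite linear combination of functions $\GQ_\lambda$. For fixed $\lambda_1$, the leading coefficients in Lemma~\ref{deg-lem}(b) are linearly independent over $\ZZ[\beta]$, because the Schur $Q$-functions are. Considering the largest first part that occurs, we deduce that every $\GQ_\lambda$ in $\cE_{vc}$ has $\lambda_1\leq2n$.

None of these functions occurs in $F_{vc}$. Their coefficients in $\cE_{vc}$ are thus the same as in $\GC_{vc}$, and lie in $\NN[\beta]$ by Theorem~\ref{pos-thm}. Lemma~\ref{zero-lem} now applies.
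\end{proof}

\subsection{The expansion formula and its consequences}

\begin{theorem}\label{main1}
If $w\in W_\infty$ then $\GC_w=\sum_\lambda a_w(\lambda)\,\beta^{|\lambda|-\ell(w)}\,\GQ_\lambda$.
\end{theorem}

\begin{proof}
Clearly $\cE_1=0$. Assume that $\cE$ vanishes on $W_n$. For $j\in\{\pm1,\dots,\pm(n+1)\}$, let
\[W^{(j)}=\{w\in W_{n+1}:w(j)=n+1\}.\]
We show that $\cE$ vanishes on $W^{(j)}$ by increasing induction on $j$. The first of these sets is $W^{(-n-1)}=W_nc$, which is covered by Proposition~\ref{top-prop}.

Suppose $\cE$ vanishes on $W^{(j)}$, where $j<n+1$. Let $j'$ be the next nonzero integer after $j$, and let $t_k$ be the generator exchanging $j$ and $j'$. Given $v\in W^{(j')}$, put $w=vt_k\in W^{(j)}$. Then $k\in\Des(w)$, since $w(j)=n+1>w(j')$.

Any other generator of $W_{n+1}$ that moves $j$ exchanges it with the preceding nonzero integer $j''$. Such a generator does not give a descent, since $w(j'')<n+1=w(j)$. Hence $wt_i\in W^{(j)}$ for all $i\in\Des(w)\setminus\{k\}$. Every term of \eqref{DE-eq} other than $\cE_{wt_k}=\cE_v$ is therefore zero, and so $\cE_v=0$.
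\end{proof}

\begin{example}
The tableaux with product $\overline231=t_1t_0t_2$ are $(102)$, $(20,1)$, and $(202,1)$. Thus $\GC_{\overline231}=\GQ_{3}+\GQ_{21}+\beta\,\GQ_{31}$.
\end{example}

For strict partitions $\mu\subseteq\lambda$, let $w(\lambda/\mu)$ be the product of the generators $t_{j-i}$ over the boxes $(i,j)$ of the shifted skew shape $\lambda/\mu$, read from left to right along rows, starting at the top. The skew function $\GQ_{\lambda/\mu}$ equals $\GC_{w(\lambda/\mu)}$ by \cite[Thm.~1.5]{AHHP}. Write $\Delta$ for the usual coproduct of symmetric functions. The next result identifies two families of coefficients that were shown to be nonnegative in \cite{Marberg}. Its first part is \cite[Conj.~6.1]{AHHP}.

\begin{corollary}
We have $\GQ_{\lambda/\mu}=\sum_\nu a_{w(\lambda/\mu)}(\nu)\,\beta^{|\nu|+|\mu|-|\lambda|}\,\GQ_\nu$ and
\[\textstyle\Delta(\GQ_\nu)=\sum_{\lambda,\mu}b^\nu_{\lambda\mu}\,\beta^{|\lambda|+|\mu|-|\nu|}\,\GQ_\lambda\otimes\GQ_\mu,\]
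where $b^\nu_{\lambda\mu}$ is the number of strict decomposition tableaux $T$ of shape $\lambda$ with $w(T)\circ w_\mu=w_\nu$.
\end{corollary}

\begin{proof}
The first formula is a case of Theorem~\ref{main1}. By \eqref{G-def}, $\Delta(\GQ_\nu)$ is the sum of $\beta^{\ell(v)+\ell(w)-|\nu|}\,\GC_v\otimes\GC_w$ over all pairs with $v\circ w=w_\nu$. Here $\Des(w)\subseteq\Des(w_\nu)\subseteq\{0\}$, so $w=w_\mu$ for some $\mu$. Now expand $\GC_v$ by Theorem~\ref{main1}.
\end{proof}

\section{Multiplication formulas}\label{lr-sect}

In this section we expand $\GQ_\lambda\GQ_\mu$ positively into $K$-Stanley symmetric functions and then apply Theorem~\ref{main1}. The main results are Theorems~\ref{main2} and \ref{flag-thm}.

\subsection{Marked clans}\label{clan-sect}

A \emph{clan} of rank $n$ is an element $\theta\in W_n$ with $\theta^2=1$, together with a sign $+$ or $-$ for each $j\in[n]$ with $\theta(j)=j$. A \emph{marked clan} also has a mark $\ev$ or $\od$ for each $j\in[n]$ with $\theta(j)=-j$. We write a marked clan as a word $\gamma=\gamma_1\cdots\gamma_n$, where $\gamma_j$ is the sign or mark at $j$ if there is one, and $\gamma_j=\theta(j)$ otherwise. We call $\gamma$ \emph{terminal} if all its letters are $\ev$ or $\od$.

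\begin{definition}\label{graph-def}
For $0\leq i<n$, the directed edges with label $i$ leaving a marked clan $\gamma$ are as follows. We set $\theta(0)=0$.
\begin{enumerate}
\item[(E1)] If $t_i\theta\neq\theta t_i$ and $\theta(i)<\theta(i+1)$, there is an edge to the marked clan $t_i\gamma t_i$. This has involution $t_i\theta t_i$, and a sign or mark at $j$ is moved to $t_i(j)$.
\item[(E2)] If $i=0$ and $\gamma_1\in\{+,-\}$, there is an edge that replaces $\gamma_1$ by $\ev$.
\item[(E3)] If $i>0$ and $\{\gamma_i,\gamma_{i+1}\}=\{+,-\}$, there is an edge that replaces $(\gamma_i,\gamma_{i+1})$ by $(i+1,i)$.
\item[(E4)] If $i>0$ and $(\gamma_i,\gamma_{i+1})=(\overline{i+1},\overline{i})$, there are two edges. They replace this pair by $(\ev,\ev)$ and by $(\od,\od)$.
\item[(E5)] There is one loop at $\gamma$ if any of (E1)--(E4) applies, or if $i=0$ and $\gamma_1=\od$, or if $i>0$ and $\{\gamma_i,\gamma_{i+1}\}=\{\ev,\od\}$.
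\end{enumerate}
\end{definition}

Given strict partitions $\lambda,\mu\subseteq[n]$, place a symbol at each $j\in[n]$ according to this table:
\[\begin{array}{c|c|c|c}
j\in\lambda\setminus\mu & j\in\mu\setminus\lambda & j\in\lambda\cap\mu & j\notin\lambda\cup\mu\\ \hline
+ & - & \text{left parenthesis} & \text{right parenthesis}
\end{array}\]
Match the parentheses in the usual way, and call $(\lambda,\mu)$ \emph{admissible} if every left parenthesis is matched. This holds whenever $n\geq\lambda_1+\mu_1$. For an admissible pair, define $\gamma(\lambda,\mu)$ by keeping the signs, letting $\theta$ exchange the two positions in each matched pair, and replacing each unmatched right parenthesis by $\ev$. Compare with the matching in \cite[\S3.3]{Wyser13}.

\begin{theorem}\label{main2}
Let $\lambda,\mu,\nu$ be strict partitions and fix any $n>\lambda_1+\mu_1$. Then $B^\nu_{\lambda\mu}$ is the number of walks that start at $\gamma(\lambda,\mu)$, end at a terminal marked clan, and have as their sequence of labels the reading word of a strict decomposition tableau of shape $\nu$.
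\end{theorem}

A walk may continue along loops after it reaches a terminal vertex. The choice of $n$ does not matter. Indeed, suppose $\gamma_j=\ev$ for all $j>m$, as holds at the start for $m=\lambda_1+\mu_1$. Then no edge leaving $\gamma$ has label greater than $m$, and any edge with label $m$ is a loop. The letters after position $m$ therefore never change.

\begin{example}
Take $\lambda=\mu=(1)$ and $n=3$. The edges other than loops that can be reached are
\[21\ev\xrightarrow{\ 0\ }\overline2\,\overline1\ev,\qquad \overline2\,\overline1\ev\xrightarrow{\ 1\ }\ev\ev\ev,\qquad \overline2\,\overline1\ev\xrightarrow{\ 1\ }\od\od\ev.\]
There are loops labeled $0$ at $21\ev$, labeled $1$ at $\overline2\,\overline1\ev$, and labeled $0$ and $2$ at $\od\od\ev$. The tableau $(01)$ supports two walks, and each of $(012)$, $(10,0)$, $(102,0)$ supports one. Hence
\[\GQ_1^2=2\,\GQ_2+\beta\,\GQ_3+\beta\,\GQ_{21}+\beta^2\,\GQ_{31}.\]
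\end{example}

\begin{example}
Take $\lambda=\mu=(2,1)$, which is not a trapezoid, and $\nu=(4,3)$. The only contributing tableau is $(3012,012)$. Omitting the last letter $\ev$, its walks are
\[4321\xrightarrow{0}\overline432\overline1\xrightarrow{1}3\overline41\overline2\xrightarrow{2}21\overline4\,\overline3\xrightarrow{3}21pp\xrightarrow{0}\overline2\,\overline1pp\xrightarrow{1}qqpp\xrightarrow{2}qqpp\]
with $\{p,q\}=\{\ev,\od\}$. Hence $B^{\nu}_{\lambda\mu}=2$.
\end{example}

\subsection{K-theory of the flag variety}

Let $(V,\omega)$ be a complex symplectic space of dimension $2n$, and let $X$ be the complete flag variety of $\Sp(V)$. We write its points as isotropic flags $V_n\subset\dots\subset V_1$ with $\dim V_j=n+1-j$. For $0\leq i<n$, let $p_i:X\to X_i$ be the $\mathbb P^1$-bundle that forgets $V_{i+1}$.

The Grothendieck ring $K(X)$ has a basis $\{\cO^w:w\in W_n\}$, where $\cO^w$ is the class of the structure sheaf of the Schubert variety of codimension $\ell(w)$ indexed by $w$. The operators $\partial_i=p_i^*p_{i*}$ satisfy \cite{KK}
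\begin{equation}\label{dem-eq}
\partial_i\cO^w=\cO^{wt_i}\ \text{ if }i\in\Des(w),\qquad \partial_i\cO^w=\cO^w\ \text{ otherwise}.
\end{equation}
By the projection formula, $\partial_i(fg)=f\,\partial_i(g)$ whenever $\partial_if=f$. The rank map $\rk:K(X)\to\ZZ$ sends $\cO^1$ to $1$ and all other $\cO^w$ to $0$.

The next statement comes from \cite[Cor.~2]{KN} by setting the $x$- and $y$-variables to zero; see also \cite[\S4.4]{Marberg}.

\begin{theorem}[Kirillov--Naruse]\label{kn-thm}
For $u,v\in W_\infty$ there are integers $c_{uv}^w$ such that
\[\textstyle \GC_u\GC_v=\sum_{w\in W_\infty}c^w_{uv}\,\beta^{\ell(w)-\ell(u)-\ell(v)}\,\GC_w,\]
and such that $\cO^u\cO^v=\sum_{w\in W_n}c^w_{uv}\,(-1)^{\ell(w)-\ell(u)-\ell(v)}\,\cO^w$ for every $n$ with $u,v\in W_n$.
\end{theorem}

We extract coefficients using the operators $\delta_i=\partial_i-1$.

\begin{lemma}\label{coef-lem}
Let $v,w\in W_n$ and let $a_1\cdots a_k$ be a Hecke word for $w$. Then $\rk(\delta_{a_k}\cdots\delta_{a_1}\cO^v)$ is $(-1)^{k-\ell(w)}$ if $v=w^{-1}$, and is zero otherwise.
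\end{lemma}

\begin{proof}
By \eqref{dem-eq}, $\delta_i\cO^v$ is the sum of $(-1)^{1+\ell(u)-\ell(v)}\cO^u$ over all $u$ with $u\circ t_i=v$. Hence $\delta_{a_k}\cdots\delta_{a_1}\cO^v$ is the sum of $(-1)^{k+\ell(u)-\ell(v)}\cO^u$ over all $u$ with $u\circ w^{-1}=v$. Only $u=1$ contributes to the rank.
\end{proof}

\subsection{Classes of covers}\label{cover-sect}

We use the following consequence of a theorem of Koll\'ar \cite[Thm.~7.1]{Kollar}.
\begin{enumerate}
\item[(K)] Let $f:Z\to Z'$ be a surjective morphism of complex projective varieties, where $Z$ is smooth and $Z'$ has rational singularities. If the general fiber is irreducible and unirational (for example, a point), then $f_*\cO_Z=\cO_{Z'}$ and $R^jf_*\cO_Z=0$ for $j>0$.
\end{enumerate}

Let $L$ be a connected linear algebraic group acting on a smooth projective variety $Y$. Take a point $y\in Y$ and a closed subgroup $H$ of its stabilizer $L_y$. A \emph{model} for $(H,y)$ is a smooth projective variety $Z$, birational to $L/H$, on which the orbit map $L/H\to Y$ becomes a morphism $\phi:Z\to Y$. Models exist by resolution of singularities. Define
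\[\textstyle\langle H,y\rangle=\sum_j(-1)^j[R^j\phi_*\cO_Z]\in K(Y).\]
Any two models are dominated by a third, so by (K) this class does not depend on $Z$. We write $H^\circ$ for the identity component of $H$ and put $\pi_0(H)=H/H^\circ$.

\begin{lemma}\label{cover-lem}
These classes have the following properties.
\begin{enumerate}
\item[(a)] If $H\subseteq H'\subseteq L_y$ and $H'/H$ is connected, then $\langle H,y\rangle=\langle H',y\rangle$.
\item[(b)] Suppose $\pi_0(L_y)$ is an elementary abelian $2$-group. There are unique classes $[y,\chi]\in K(Y)$, indexed by the characters $\chi$ of $\pi_0(L_y)$, such that
\[\textstyle\langle H,y\rangle=\sum_{\chi|_H=1}[y,\chi]\quad\text{whenever }L_y^\circ\subseteq H\subseteq L_y.\]
Each $[y,\chi]$ has rank $1$ if the orbit $Ly$ is dense in $Y$, and rank $0$ otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), choose models on which $L/H\to L/H'$ becomes a morphism. Its general fiber is birational to $H'/H$. This is a homogeneous space for a connected linear algebraic group, so it is unirational and (K) applies.

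For (b), the group $\pi_0(L_y)$ acts on $L/L_y^\circ$ over $Y$. Normalize $\overline{Ly}$ in the function field of $L/L_y^\circ$ and take an equivariant resolution. This gives a model $\phi:Z\to Y$ for $(L_y^\circ,y)$ on which $\pi_0(L_y)$ acts. Let $[y,\chi]$ be the alternating sum of the $\chi$-isotypic parts of the sheaves $R^j\phi_*\cO_Z$. The quotient of $Z$ by the finite group $H/L_y^\circ$ is birational to $L/H$ and has rational singularities, so by (K) it can be used to compute $\langle H,y\rangle$. The direct images of its structure sheaf are the $H$-invariant parts of the $R^j\phi_*\cO_Z$, which gives the formula.

The formula forces $[y,1]=\langle L_y,y\rangle$ and $[y,\chi]=\langle\ker\chi,y\rangle-\langle L_y,y\rangle$ for $\chi\neq1$. This proves uniqueness. It also gives the ranks, since $\langle H,y\rangle$ has rank $|L_y/H|$ if $Ly$ is dense and rank $0$ otherwise.
\end{proof}

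Translating $(H,y)$ by an element of $L$ does not change $L/H$ as a variety over $Y$. Hence $[y,\chi]$ depends only on the $L$-orbit of the pair $(y,\chi)$.

Now suppose that $L\subseteq\Sp(V)$, and that $\pi_0(L_x)$ is an elementary abelian $2$-group for all $x\in X$.

\begin{lemma}\label{push-lem}
Let $\Gamma$ be the fiber of $p_i$ through $x\in X$, and let $S\subseteq L$ be the stabilizer of $p_i(x)$. Suppose $x'\in\Gamma$ has a dense $S$-orbit in $\Gamma$. Then $\pi_0(L_{x'})\to\pi_0(S)$ is surjective, and
\[\textstyle\partial_i[x,\chi]=\sum_\psi\,[x',\psi|_{L_{x'}}],\]
where the sum is over the characters $\psi$ of $\pi_0(S)$ with $\psi|_{L_x}=\chi$.
\end{lemma}

\begin{proof}
The orbit $Sx'$ is irreducible, so $S=S^\circ L_{x'}$. This gives the surjectivity.

Let $L_x^\circ\subseteq H\subseteq L_x$ and put $S_1=HS^\circ$. Since $S_1/H$ is connected, Lemma~\ref{cover-lem}(a) gives
\[p_{i*}\langle H,x\rangle=\langle H,p_i(x)\rangle=\langle S_1,p_i(x)\rangle.\]
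Let $Z$ be a model for $(S_1,p_i(x))$. Then $Z\times_{X_i}X$ is a $\mathbb P^1$-bundle over $Z$ and is birational to $L\times^{S_1}\Gamma$. In the latter variety, the point $(1,x')$ has a dense $L$-orbit and stabilizer $S_1\cap L_{x'}$. Flat base change therefore gives
\[\partial_i\langle H,x\rangle=\langle S_1\cap L_{x'},x'\rangle.\]
As $L_{x'}/(S_1\cap L_{x'})\cong S/S_1$, the right side is the sum of $[x',\psi|_{L_{x'}}]$ over the characters $\psi$ of $\pi_0(S)$ that are trivial on $H$. Taking $H=L_x$ proves the lemma for $\chi=1$. For $\chi\neq1$, take $H=\ker\chi$ and subtract the previous case.
\end{proof}

\subsection{Orbits of the general linear group}

Fix complementary Lagrangian subspaces $V^+,V^-\subset V$, and let $\tau$ act on $V^\pm$ as $\pm1$. Then $\omega(\tau u,\tau v)=-\omega(u,v)$, so the bilinear form $(u,v)=\omega(u,\tau v)$ is symmetric. From now on, $L\cong\GL_n(\CC)$ is the centralizer of $\tau$ in $\Sp(V)$.

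A \emph{frame} is a decomposition of $V$ into lines $\Lambda_{\pm1},\dots,\Lambda_{\pm n}$ with $\omega(\Lambda_j,\Lambda_k)=0$ unless $k=-j$. It determines a flag $x\in X$ by $V_j=\Lambda_j+\dots+\Lambda_n$. It also determines a maximal torus $\TT$ of the Borel subgroup $B$ fixing $x$. If $\varepsilon_j$ is the weight of $\TT$ on $\Lambda_j$, then the simple roots are $\alpha_0=2\varepsilon_1$ and $\alpha_i=\varepsilon_{i+1}-\varepsilon_i$.

We use the standard classification of $L$-orbits on $X$ \cite{MO,Yamamoto}. Every flag comes from a frame with $\tau\Lambda_j=\Lambda_{\theta(j)}$ for some $\theta\in W_n$ with $\theta^2=1$. Give each fixed point $j\in[n]$ the sign for which $\Lambda_j\subset V^\pm$. This construction is a bijection from $L$-orbits to clans. The dense orbit is the one with $\theta=-1$, since it is defined by the open condition that $(\cdot,\cdot)$ is nondegenerate on every $V_j$.

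Fix such a frame. Let $P\supseteq B$ be a parabolic subgroup with Levi factor $M\supseteq\TT$. The connected group $P\cap\tau P\tau$ is the semidirect product of $M\cap\tau M\tau$ and its unipotent radical $U$, and $\tau$ normalizes both factors. Since unipotent groups over $\CC$ are connected, we get
\begin{equation}\label{pi0-eq}
L\cap P=(L\cap M)\ltimes(L\cap U)\quad\text{and}\quad\pi_0(L\cap P)=\pi_0(L\cap M).
\end{equation}
In particular $\pi_0(L_x)=\pi_0(L\cap\TT)$. An element of $\TT$ lies in $L$ when it has the same eigenvalue on $\Lambda_j$ and $\Lambda_{\theta(j)}$ for all $j$. Thus $\pi_0(L_x)$ is a product of copies of $\{\pm1\}$, one for each $j\in[n]$ with $\theta(j)=-j$.

The characters of $\pi_0(L_x)$ therefore correspond to the markings of the clan of $x$. Explicitly, a marked clan $\gamma$ gives the product $\chi_\gamma$ of the characters by which $L_x$ acts on the lines $V_j/V_{j+1}$ with $\gamma_j=\od$, where $V_{n+1}=0$. We define
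\[[\gamma]=[x,\chi_\gamma]\in K(X).\]
By Lemma~\ref{cover-lem}, this class has rank $1$ if $\gamma$ is terminal and rank $0$ otherwise.

\begin{proposition}\label{edge-prop}
We have $\delta_i[\gamma]=\sum\pm[\gamma']$, where the sum is over the edges $\gamma\to\gamma'$ with label $i$ and the sign is negative exactly for loops. Each edge that is not a loop increases the dimension of the orbit by one.
\end{proposition}

\begin{proof}
The formula says that $\partial_i[\gamma]$ is the sum of the targets in (E1)--(E4) if one of these rules applies, is zero if the only edge labeled $i$ is a loop, and is $[\gamma]$ if there is no such edge.

We use the notation of Lemma~\ref{push-lem}. Let $P$ be the stabilizer of $p_i(x)$ in $\Sp(V)$, so that $S=L\cap P$, and write $\alpha=\alpha_i$. If $Sx$ is dense in $\Gamma$, we may take $x'=x$. Then $\partial_i[\gamma]$ is $[\gamma]$ if $\chi_\gamma$ is the restriction of a character of $\pi_0(S)$, and is zero otherwise. If instead $Sx$ is finite, then $\dim Lx'=\dim Lx+1$.

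\emph{Case 1: $t_i\theta\neq\theta t_i$.} Here $\theta\alpha\neq\pm\alpha$, so $M\cap\tau M\tau=\TT$. The second $\TT$-fixed point $x''\in\Gamma$ comes from permuting the frame by $t_i$, and its clan underlies $t_i\gamma t_i$. By \eqref{pi0-eq}, the groups $L_x$, $L_{x''}$, and $S$ all have component group $\pi_0(L\cap\TT)$. Under this identification $\chi_\gamma=\chi_{t_i\gamma t_i}$.

Suppose $\theta(i)<\theta(i+1)$, which means that $\theta\alpha$ is positive. Then $-\alpha$ is not a root of $\tau P\tau$, so $S\subseteq P\cap\tau P\tau\subseteq B$ fixes $x$. If $e_\alpha$ is a root vector, then $e_\alpha+\tau e_\alpha\tau$ lies in the Lie algebra of $S$. The second summand lies in the nilradical of the Lie algebra of $P$ and acts trivially on $\Gamma$, while the first moves $x''$. Hence $Sx''$ is dense and $\partial_i[\gamma]=[t_i\gamma t_i]$, in agreement with (E1). If $\theta(i)>\theta(i+1)$, the roles of $x$ and $x''$ are reversed, and $\partial_i[\gamma]=[\gamma]$.

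\emph{Case 2: $t_i\theta=\theta t_i$.} Now $\tau$ normalizes $M$, and $U$ lies in the unipotent radical of $P$, so $S$ acts on $\Gamma$ through $L\cap M$. Define
\[A=\Lambda_{-1}\oplus\Lambda_1,\ \ M_1=\mathsf{SL}(A)\ \text{ if }i=0,\qquad A=\Lambda_i\oplus\Lambda_{i+1},\ \ M_1=\GL(A)\ \text{ if }i>0.\]
Then $\Gamma=\mathbb P(A)$, with $x$ corresponding to the line $\Lambda_{i+1}$. The group $M$ is the direct product of $M_1$ and the torus acting on the remaining pairs of lines, and $\tau$ normalizes each factor. This torus acts trivially on $\Gamma$, so the letters of $\gamma$ in the remaining positions are unchanged in Lemma~\ref{push-lem}. It suffices to examine $L\cap M_1$.
\begin{enumerate}
\item[(a)] Suppose $i=0$. Then $\tau$ has eigenvalues $1$ and $-1$ on $A$, and $L\cap M_1\cong\CC^\times$ is connected. The two eigenlines are fixed points and have $\gamma_1=\pm$. The other lines form a dense orbit, on which $\theta(1)=-1$. So $\partial_i$ changes a sign in position $1$ to $\ev$, fixes $[\gamma]$ if $\gamma_1=\ev$, and kills it if $\gamma_1=\od$.

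\item[(b)] Suppose $i>0$ and $\tau A=A$. If $\tau$ is a scalar on $A$, then $\gamma_i$ and $\gamma_{i+1}$ are equal signs. The group $L\cap M_1=\GL(A)$ is connected and transitive on $\Gamma$, so $[\gamma]$ is fixed. Otherwise $L\cap M_1\cong(\CC^\times)^2$. The two eigenlines are fixed points and have $\{\gamma_i,\gamma_{i+1}\}=\{+,-\}$. The other lines form a dense orbit, on which $\theta(i)=i+1$. So $\partial_i$ acts by (E3) on the former and fixes the class of the latter.

\item[(c)] Suppose $i>0$ and $\tau A=\Lambda_{-i}\oplus\Lambda_{-i-1}$. Then $(\cdot,\cdot)$ is nondegenerate on $A$, and $L\cap M_1$ is the orthogonal group $\mathsf O(A)$. Its component group has the two characters $1$ and $\det$. The two isotropic lines form one orbit, on which $(\gamma_i,\gamma_{i+1})=(\overline{i+1},\overline i)$. Their stabilizer is $\mathsf{SO}(A)$, where both characters are trivial. The other lines form a dense orbit, on which $\theta$ negates $i$ and $i+1$. The stabilizer there is $\{\pm1\}^2$, and the two characters restrict to the markings $(\ev,\ev)$ and $(\od,\od)$. So $\partial_i$ acts by (E4) on the first orbit. On the second, it fixes $[\gamma]$ if $\gamma_i=\gamma_{i+1}$ and kills it otherwise.
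\end{enumerate}
In each case the outcome agrees with Definition~\ref{graph-def}.
\end{proof}

\subsection{Applications to structure constants}

The following is a $K$-theoretic form of the identification of Richardson varieties with orbit closures in \cite{Wyser12}.

\begin{proposition}\label{start-prop}
If $(\lambda,\mu)$ is admissible, then $[\gamma(\lambda,\mu)]=\cO^{v_\lambda}\cO^{v_\mu}$, and the orbit of $\gamma(\lambda,\mu)$ has codimension $|\lambda|+|\mu|$.
\end{proposition}

\begin{proof}
First suppose that no parentheses occur, so that $\lambda\sqcup\mu=[n]$. The conditions
\[\dim(V_{\lambda_k}\cap V^+)\geq k\ \text{ for all }k\qquad\text{and}\qquad\dim(V_{\mu_k}\cap V^-)\geq k\ \text{ for all }k\]
define Schubert varieties indexed by $v_\lambda$ and $v_\mu$, relative to two opposite Borel subgroups. Their intersection is reduced, has codimension $|\lambda|+|\mu|$, and has class $\cO^{v_\lambda}\cO^{v_\mu}$ \cite{Brion02}. Together the conditions force $V_j=(V_j\cap V^+)\oplus(V_j\cap V^-)$ for all $j$, with summands of prescribed dimensions. The intersection is therefore the orbit of $\gamma(\lambda,\mu)$. This orbit is smooth and projective, so it is its own model, and the claim follows.

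In general we use downward induction on $|\lambda|+|\mu|$. Suppose the leftmost right parenthesis is in position $i+1$. Then $i=0$ or $i\in\lambda\cup\mu$. By symmetry we may assume that $i=0$ or $i\in\lambda$. Form $\kappa\gtrdot\lambda$ by adding a part $1$ if $i=0$, and by increasing the part $i$ otherwise. The pair $(\kappa,\mu)$ is admissible, and there is an edge $\gamma(\kappa,\mu)\to\gamma(\lambda,\mu)$ with label $i$:
\begin{itemize}
\item If $i=0$, then $\gamma(\kappa,\mu)$ starts with $+$, and the edge is of type (E2).
\item If $i\in\lambda\cap\mu$, then $\gamma(\kappa,\mu)$ has $(-,+)$ in positions $(i,i+1)$, and the edge is of type (E3).
\item If $i\in\lambda\setminus\mu$, then $\gamma(\kappa,\mu)$ has $\theta(i)<i$ and $\theta(i+1)=i+1$, and the edge is of type (E1).
\end{itemize}
Since $i+1\notin\mu$, \eqref{des-eq} and \eqref{dem-eq} give $\partial_i\cO^{v_\mu}=\cO^{v_\mu}$. By Proposition~\ref{edge-prop} and induction,
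\[[\gamma(\lambda,\mu)]=\partial_i[\gamma(\kappa,\mu)]=\partial_i(\cO^{v_\kappa}\cO^{v_\mu})=\cO^{v_\lambda}\cO^{v_\mu}.\]
The codimension drops by one along the edge, as required.
\end{proof}

For a word $\bfa$, let $N_{\lambda\mu}(\bfa)$ be the number of walks with label sequence $\bfa$ from $\gamma(\lambda,\mu)$ to a terminal marked clan.

\begin{theorem}\label{flag-thm}
Let $(\lambda,\mu)$ be admissible. For each $w\in W_n$, the number $N_{\lambda\mu}(\bfa)$ has the same value $N_{\lambda\mu}(w)$ for all Hecke words $\bfa$ of $w$. In $K(X)$ we have
\[\textstyle\cO^{v_\lambda}\cO^{v_\mu}=\sum_{w\in W_n}(-1)^{\ell(w)-|\lambda|-|\mu|}\,N_{\lambda\mu}(w)\,\cO^{w^{-1}}.\]
\end{theorem}

\begin{proof}
Let $\bfa=a_1\cdots a_k$ be a Hecke word for $w$. By Propositions~\ref{edge-prop} and \ref{start-prop}, each walk counted by $N_{\lambda\mu}(\bfa)$ uses exactly $k-|\lambda|-|\mu|$ loops, and
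\[\rk\bigl(\delta_{a_k}\cdots\delta_{a_1}(\cO^{v_\lambda}\cO^{v_\mu})\bigr)=(-1)^{k-|\lambda|-|\mu|}\,N_{\lambda\mu}(\bfa).\]
By Lemma~\ref{coef-lem}, the left side is $(-1)^{k-\ell(w)}$ times the coefficient of $\cO^{w^{-1}}$ in $\cO^{v_\lambda}\cO^{v_\mu}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
The numbers $N_{\lambda\mu}(\bfa)$ are the same for all $n>\lambda_1+\mu_1$. Applying Theorem~\ref{flag-thm} for all such $n$ determines every constant in Theorem~\ref{kn-thm} for the pair $(v_\lambda,v_\mu)$. With \eqref{gr-eq}, this gives
\[\textstyle\GQ_\lambda\GQ_\mu=\sum_{w\in W_\infty}N_{\lambda\mu}(w)\,\beta^{\ell(w)-|\lambda|-|\mu|}\,\GC_w.\]
The sum is finite, because all labels in our walks are at most $\lambda_1+\mu_1$. Expanding each $\GC_w$ by Theorem~\ref{main1}, we obtain
\[\textstyle B^\nu_{\lambda\mu}=\sum_w N_{\lambda\mu}(w)\,a_w(\nu)=\sum_T N_{\lambda\mu}(w(T)),\]
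where $T$ ranges over the strict decomposition tableaux of shape $\nu$. By Theorem~\ref{flag-thm}, each term may be computed from the reading word of $T$. Since $T$ is determined by its shape and reading word, this is the number of walks in the statement.
\end{proof}

\end{document}
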